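\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{cor}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{defn}
\declaretheorem[name=Observation,sibling=theorem,style=definition]{obs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Cmp}{Cmp}
\DeclareMathOperator{\jd}{jd}

\title{The Power of Linear Tests for Comparison Problems}
\author{Claude}
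\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a comparison problem, the input is a list of $n$ real numbers and the answer depends only on their relative order. Such a problem can always be solved by comparing pairs of inputs. A \emph{linear decision tree} may instead test the sign of any affine function of the inputs. Yao (1975) raised the question of whether these extra tests ever help, and Snir (1982) showed that they can. This leaves the quantitative question:
\begin{quote}
How much can linear tests save on a problem that depends only on order?
\end{quote}
We show that the largest possible saving is quadratic, up to logarithmic factors.
\begin{enumerate}[noitemsep,topsep=2pt]
\item \textbf{Simulation.} Every comparison problem that can be solved with $L$ linear tests can be solved with $O(L^2\log L)$ pairwise comparisons. The bound does not depend on $n$, on the coefficients, or on the number of inputs in a test.
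\item \textbf{Separation.} There is a yes/no comparison problem on $n$ numbers that can be solved with $O(\sqrt n)$ comparisons of subset sums, but needs $\Omega(n/\log n)$ pairwise comparisons.
\item \textbf{Search.} If an input may have several correct answers, the gap can be exponential, even when an answer always exists and can be checked with $O(1)$ comparisons.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{comparison problem} is a function $F(x_1,\dots,x_n)$ of real inputs that is \emph{order-invariant}: we have $F(x)=F(x')$ whenever $\sgn(x_i-x_j)=\sgn(x'_i-x'_j)$ for all $i,j$. Sorting, selection and element distinctness are examples. The domain of $F$ is either all of $\RR^n$, or all points with distinct coordinates. There is no other promise on the input.

A \emph{comparison tree} solves such a problem by adaptively asking for the signs of differences $x_i-x_j$. A \emph{linear decision tree} may ask for the sign (negative, zero or positive) of any affine function $c_0+\sum_i c_ix_i$ with real coefficients. Both models are deterministic, and only the tests are counted. Let $\Cmp(F)$ and $\Lin(F)$ be the least depths of trees of the two kinds that compute $F$. Clearly $\Lin(F)\le\Cmp(F)$.

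It is natural to expect equality. The outcome of a test such as $x_1+x_2>x_3+x_4$ generally depends on the spacing of the inputs, and an adversary can change the spacing without changing the answer. Yao~\cite{Yao75} began the study of this question. The conjecture that linear tests never help, due to Yao and to Yap, was disproved by Snir~\cite{Sni82}. We study the size of the gap:
\begin{quote}
How large can $\Cmp(F)$ be in terms of $\Lin(F)$?
\end{quote}
To our knowledge, no polynomial separation between the two measures was known, and neither was any polynomial upper bound on the first in terms of the second.

\subsection{Our Results}

\subsubsection{Simulating Linear Tests}

A single linear test can involve all $n$ inputs, so a comparison tree cannot afford to follow a linear decision tree step by step. Nevertheless, the two models are polynomially related.

\begin{restatable}[Simulation]{theorem}{Simulation}\label{thm:sim}
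Let $F$ be a comparison problem with $\Lin(F)=L\ge1$. Then
\[
\Cmp(F)\le 2L^2\lceil\log_2(2L^2)\rceil .
\]
\end{restatable}

The proof uses the linear decision tree twice. We first deduce that $F$ is a polynomial of degree at most $L$ in the outcomes of pairwise comparisons. We then find $L$ inputs that determine the answer if they are made very large. Locating these inputs in the actual order, wherever they turn out to be, lowers a suitable degree of the remaining problem.

For distinct inputs the theorem extends to polynomial tests of degree $\delta$, with $\delta L$ in place of $L$ (Theorem~\ref{thm:poly}).

\subsubsection{A Matching Separation}

The exponent in Theorem~\ref{thm:sim} cannot be improved, even if the tests have a very simple form. A \emph{subset-sum comparison} compares $\sum_{i\in S}x_i$ with $\sum_{i\in T}x_i$ for disjoint sets $S,T$ of equal size.

\begin{restatable}[Separation]{theorem}{Separation}\label{thm:sep}
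For every sufficiently large $n$ there is a comparison problem $F:\RR^n\to\{0,1\}$ that can be solved with $O(\sqrt n)$ subset-sum comparisons, while every comparison tree for $F$ has depth $\Omega(n/\log n)$. The lower bound holds even if the inputs are distinct.
\end{restatable}

Taking $n$ to be a small constant times $L^2$ and combining the two theorems answers the question above.

\begin{cor}\label{cor:main}
The maximum of $\Cmp(F)$ over all comparison problems with $\Lin(F)\le L$ is between $\Omega(L^2/\log L)$ and $O(L^2\log L)$. This holds both with and without ties.
\end{cor}

A factor of $\log^2L$ remains between the bounds. Also, since sorting solves every comparison problem, polynomial gaps occur only when $\Lin(F)$ is sublinear in $n$. Our results do not address constant-factor savings for particular problems such as the median.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
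\begin{tabular}{lcc}
\toprule
\textbf{Type of problem} & \textbf{Always sufficient} & \textbf{Sometimes necessary}\\
\midrule
Functions & $O(L^2\log L)$ & $\Omega(L^2/\log L)$\\
Total search, answers checkable with $O(1)$ comparisons & $2^{O(L)}$ & $2^{\Omega(L)}$\\
\bottomrule
\end{tabular}
\caption{The number of pairwise comparisons needed to replace $L$ linear tests.}
\end{table}

\subsubsection{Search Problems}

Theorem~\ref{thm:sim} needs each input to have exactly one correct answer. In a \emph{total search problem}, each input has a nonempty set of correct answers, and this set depends only on the order.

\begin{restatable}[Search]{theorem}{Search}\label{thm:search}
For every sufficiently large $n$ there is a total search problem on $n$ inputs in which any proposed answer can be checked with $O(1)$ pairwise comparisons, a correct answer can be found with $O(\log n)$ subset-sum comparisons, and finding one requires $\Omega(n)$ pairwise comparisons.
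\end{restatable}

The gap for such problems is never more than exponential: a tree of depth $L$ has at most $3^L$ leaves, and we can check the answer at each of them.

The problem in Theorem~\ref{thm:search} consists of local order constraints on an expander. Each constraint implies a linear inequality, and these inequalities add up to a contradiction. Linear tests can therefore find a violated constraint by binary search. The same construction is the building block for Theorem~\ref{thm:sep}.

\paragraph{Organization.}
Section~\ref{sec:sim} proves the simulation theorem. Section~\ref{sec:gadget} gives the expander construction and proves Theorem~\ref{thm:search}. Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}. The appendix contains the additional argument needed for ties and the extension to polynomial tests.

\subsection{Related Work}

\textbf{Stronger Tests for Comparison Problems:}
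Most earlier results give settings where stronger tests do not help. Rabin~\cite{Rab72} showed that finding the maximum takes $n-1$ tests even when analytic tests are allowed. The counting lower bounds for selection of Fussenegger and Gabow~\cite{FG79} apply to linear tests, and Yao~\cite{Yao89} and Fleischer~\cite{Fle99} treat products of linear functions. Moran, Snir and Manber~\cite{MSM85} used Ramsey's theorem to show that tests on at most $k$ inputs can be replaced by tests that see only the order of those inputs. Hence tests on boundedly many inputs save at most a constant factor. Theorem~\ref{thm:sim} has no restriction on the number of inputs in a test.

\medskip\noindent\textbf{Other Arrangements and Domains:}
No analogue of Theorem~\ref{thm:sim} holds for general hyperplane arrangements. For fixed $k$, the $k$-SUM problem needs $\Omega(n^{\lceil k/2\rceil})$ tests on $k$ inputs each~\cite{Eri99}, while Kane, Lovett and Moran~\cite{KLM19} solve it with $O(n\log^2n)$ linear tests. The theorem also depends on the inputs being real: one linear test computes the OR of $n$ bits.

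\medskip\noindent\textbf{Techniques:}
Polynomials in the indicators of halfspaces, and their jumps across hyperplanes, were studied by Varchenko and Gelfand~\cite{VG87}. Lemma~\ref{lem:generic} is a statement about their degree filtration, which we prove directly. Lowering the degree by querying a set that meets every top-degree term is an idea of Nisan and Smolensky (see~\cite{BdW02}), refined by Midrijanis~\cite{Mid04}. The use of inputs with very different magnitudes against linear tests is standard; see, for example,~\cite{Eri99}.

Our adversary uses a closure operation on expanders of the kind found in proof complexity~\cite{AR01}, and our binary search resembles the Stabbing Planes refutation of Tseitin formulas~\cite{BFI18}. To obtain a yes/no problem we use the pointer chains of G\"o\"os, Pitassi and Watson~\cite{GPW15}. The start of a chain is hidden behind hard subproblems, as in the cheat sheets of Aaronson, Ben-David and Kothari~\cite{ABK16}.

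\section{Simulating Linear Tests by Comparisons}\label{sec:sim}

In this section we prove the following theorem.

\Simulation*

A comparison problem has finitely many possible answers. We label them by distinct real numbers and regard $F$ as real-valued. We write $[A]$ for the indicator of a condition $A$. A \emph{comparison polynomial} is a real polynomial in the indicators $[x_i>x_j]$.

\subsection{From Linear Tests to Comparison Polynomials}

\begin{restatable}[Degree Lemma]{lemma}{Degree}\label{lem:degree}
If a comparison problem $F$ has a linear decision tree of depth $L$, then $F$ agrees on its whole domain with a comparison polynomial of degree at most $L$.
\end{restatable}

We prove this here for distinct inputs. Appendix~\ref{app:ties} derives the case of ties from it. The induction needs a class of functions that is closed under subtraction.

\begin{defn}
A function has \emph{linear degree} at most $L$ if, outside finitely many hyperplanes, it equals a real linear combination of products of at most $L$ factors $\sgn\ell$, where each $\ell$ is a nonzero affine function. For $L<0$ this means that it vanishes outside finitely many hyperplanes. Likewise, the only polynomial of negative degree is zero.
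\end{defn}

A function computed by a linear decision tree of depth $L$ has linear degree at most $L$. To see this, first remove any constant tests. Outside the hyperplanes of the remaining tests, the indicator of reaching a given leaf is either zero or a product of at most $L$ factors $(1\pm\sgn\ell)/2$. So for distinct inputs, Lemma~\ref{lem:degree} follows from the next statement.

\begin{lemma}\label{lem:generic}
Let $F$ be an order-invariant function on the points of $\RR^n$ with distinct coordinates. If $F$ has linear degree at most $L$, then it agrees at all such points with a comparison polynomial of degree at most $L$.
\end{lemma}

\begin{proof}
If $L<0$ then $F=0$, because the points with a given order form an open set, and finitely many hyperplanes cannot cover it. For $L\ge0$ we use induction on $n$. If $n=1$ then $F$ is constant.

For $n\ge2$, write $x=(y,t)$ with $y\in\RR^{n-1}$. For $y$ with distinct coordinates, define
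\[
F_0(y)=\lim_{t\to-\infty}F(y,t),\qquad
J_j(y)=\lim_{t\downarrow y_j}F(y,t)-\lim_{t\uparrow y_j}F(y,t).
\]
These are order-invariant functions of $y$. As $t$ increases, $F(y,t)$ can change only when $t$ passes some $y_j$. Hence
\begin{equation}\label{eq:jump}
F(y,t)=F_0(y)+\sum_{j=1}^{n-1}[t>y_j]\,J_j(y).
\end{equation}
By induction and~\eqref{eq:jump}, it suffices to show that $F_0$ has linear degree at most $L$ and that each $J_j$ has linear degree at most $L-1$.

Fix a representation of $F$ by products of signs. For $y$ outside finitely many hyperplanes, the line $\{y\}\times\RR$ meets the exceptional hyperplanes of this representation in finitely many points. For such $y$ we may compute the limits from the representation, one product at a time.

Consider a factor $\sgn\ell$ with $\ell(y,t)=\alpha t+\ell'(y)$. As $t\to-\infty$, it tends to the constant $-\sgn\alpha$ if $\alpha\ne0$, and to $\sgn\ell'(y)$ otherwise. This proves the claim for $F_0$.

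For $J_j$, put $\ell_j(y)=\ell(y,y_j)$. There are two kinds of factors.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\ell_j$ is not identically zero, then outside its zero set both one-sided limits equal $\sgn\ell_j(y)$.
\item If $\ell_j$ is identically zero, then $\ell=\alpha(t-y_j)$, and the one-sided limits are the constants $\pm\sgn\alpha$.
\end{enumerate}
A product with no factor of kind (ii) has no jump. The jump of any other product is a constant times the product of the at most $L-1$ signs $\sgn\ell_j$ of kind (i). This proves the claim for $J_j$.
\end{proof}

\subsection{Small Sets that Control the Answer}

It is convenient to work on a product set inside the domain of $F$. If ties are allowed, let $\Sigma_i=\RR$. Otherwise let $\Sigma_i=\mathbb Q+i\sqrt2$; these sets are dense and pairwise disjoint. For $K\subseteq[n]$ write $\Sigma_K=\prod_{i\in K}\Sigma_i$. In both cases we have the following \emph{extension property}. If $x$ is an input and $a\in\Sigma_K$ has the same relative order as $x_K$, then for every $K'\supseteq K$ we can extend $a$ to a point of $\Sigma_{K'}$ with the same relative order as $x_{K'}$.

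Fix $K\subseteq[n]$ and $a\in\Sigma_K$. Let $U=[n]\setminus K$, and let $f=F(a,\cdot)$ be the resulting function on $\Sigma_U$.

\begin{defn}
A set $H\subseteq U$ \emph{controls} $f$ if, for every finite $Y\subseteq\Sigma_{U\setminus H}$, there is $b\in\Sigma_H$ such that $f(b,\cdot)$ is constant on $Y$.
\end{defn}

\begin{lemma}[Control Lemma]\label{lem:control}
If $F$ has a linear decision tree of depth $L$, then some set of at most $L$ variables controls $f$.
\end{lemma}

\begin{proof}
Substitute $a$ into all tests. We walk down the tree and build a list $h_1,h_2,\dots$ of variables, initially empty. At a constant test we follow its sign. At a nonconstant test, if no listed variable has a nonzero coefficient, we first append a variable that does. We then follow the sign of the coefficient of the earliest listed variable that occurs in the test. Later additions to the list do not change which variable this is. When we reach a leaf, the list $H=(h_1,\dots,h_m)$ has $m\le L$.

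Given $Y$, take a large number $\Lambda$ and choose $b_{h_i}\in\Sigma_{h_i}$ within distance $1$ of $\Lambda^{m+1-i}$. Suppose a test on our path has earliest listed variable $h_i$, with coefficient $c$. Its value at $(b,y)$ is $c\Lambda^{m+1-i}+O(\Lambda^{m-i})$, uniformly over the finite set $Y$. So for large $\Lambda$, all points $(b,y)$ with $y\in Y$ follow our path and receive the same answer.
\end{proof}

The actual values of the variables in $H$ need not be large. We now show that learning them makes progress anyway. The \emph{junta degree} $\jd(f)$ is the least $r\ge0$ such that $f$ is a finite sum of functions that each depend on at most $r$ variables. Thus $\jd(f)=0$ exactly when $f$ is constant.

\begin{lemma}[Degree Reduction]\label{lem:reduce}
If $\jd(f)=r\ge1$ and $H$ controls $f$, then $\jd(f(b,\cdot))\le r-1$ for every $b\in\Sigma_H$.
\end{lemma}

\begin{proof}
Let $V=U\setminus H$. For $S\subseteq V$, $b\in\Sigma_H$ and $u,v\in\Sigma_V$, define the mixed difference
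\[
\Delta_S(b;u,v)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}f(b,v_R,u_{V\setminus R}).
\]
Write $f=\sum_{|T|\le r}f_T$, where $f_T$ depends only on the variables in $T\subseteq U$. The term $f_T$ contributes zero to $\Delta_S$ unless $S\subseteq T$. Hence $\Delta_S=0$ when $|S|>r$.

If $|S|=r$, then only $f_S$ contributes, so $\Delta_S(b;u,v)$ does not depend on $b$. Since $H$ controls $f$, some choice of $b$ makes $f(b,\cdot)$ constant on the $2^r$ points in the sum. For that choice the sum is zero, because $r\ge1$. So it is zero for every $b$.

Now fix $b$ and $u$. By M\"obius inversion,
\[
f(b,v)=\sum_{S\subseteq V}\Delta_S(b;u,v)=\sum_{|S|\le r-1}\Delta_S(b;u,v),
\]
and the term indexed by $S$ depends on $v$ only through $v_S$.
\end{proof}

\subsection{The Simulation Algorithm}

The algorithm never sees the values of the input $x$. It maintains substitute values that have the same order.

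\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Simulation by Pairwise Comparisons}\label{alg:sim}
$K\gets\emptyset$, and $a\gets$ the empty assignment\;
\While{$f=F(a,\cdot)$ is not constant on $\Sigma_{[n]\setminus K}$}{
  Choose a set $H$ of at most $L$ variables that controls $f$\;
  Insert each $x_h$, $h\in H$, into the sorted list of $x_K$ by binary search\;
  $K\gets K\cup H$; extend $a$ to a point of $\Sigma_K$ with the same relative order as $x_K$\;
}
\Return the constant value of $f$\;
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The sets $H$ exist by Lemma~\ref{lem:control}. Every choice in Algorithm~\ref{alg:sim} depends only on $F$ and on the outcomes of earlier comparisons, so the algorithm is a comparison tree. When it stops, $a$ extends to a point of $\Sigma_{[n]}$ with the same relative order as $x$. The returned value is therefore $F(x)$.

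A product of $L$ comparison indicators involves at most $2L$ variables. By Lemma~\ref{lem:degree}, the junta degree is thus initially at most $2L$. By Lemma~\ref{lem:reduce}, it drops in every iteration. So there are at most $2L$ iterations and at most $2L^2$ insertions. Each insertion is into a list with fewer than $2L^2$ distinct values, and takes at most $\lceil\log_2(2L^2)\rceil$ comparisons.
\end{proof}

\section{Dominance Gadgets}\label{sec:gadget}

We next construct a gadget that stores one bit in the order of its inputs. One subset-sum comparison recovers the bit, whereas pairwise comparisons must inspect a constant fraction of the gadget. If the gadget stores no bit, then $O(1)$ of its inputs prove this.

\subsection{The Construction}

Fix $D=1024$, and let $N\ge64$ be a power of two. Marcus, Spielman and Srivastava~\cite{MSS18} proved that for every $D\ge3$ and every $N$ there is a $D$-regular bipartite multigraph with $N$ vertices on each side whose second largest adjacency eigenvalue is at most $2\sqrt{D-1}$. Let $G=(P\cup Q,E)$ be such a graph. Write $e(W)$ for the number of edges inside a vertex set $W$. Evaluating the adjacency form on the indicator of $W$ gives $2e(W)\le D|W|^2/(2N)+64|W|$. Hence
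\begin{equation}\label{eq:sparse}
e(W)\le \frac{D}{16}|W|\qquad\text{whenever } |W|\le N/8 .
\end{equation}

A \emph{gadget} has two inputs $a_e,b_e$ for each edge $e\in E$. Let $E(v)$ be the set of edges at a vertex $v$.

\begin{defn}
A vertex $v\in P$ is \emph{satisfied} if there is a permutation $\pi$ of $E(v)$ with $a_e>b_{\pi(e)}$ for all $e\in E(v)$. A vertex $v\in Q$ is \emph{satisfied} if there is such a permutation with $a_e<b_{\pi(e)}$ for all $e\in E(v)$. The gadget has \emph{value $1$} if all of $P$ is satisfied, and \emph{value $0$} if all of $Q$ is satisfied. It is \emph{broken} if each side has an unsatisfied vertex.
\end{defn}

Whether a vertex is satisfied depends only on the order of $2D$ inputs, so it can be decided with $O(1)$ comparisons. Put
\[
\sigma_v=\sum_{e\in E(v)}(a_e-b_e),\qquad
\sigma=\sum_{e\in E}(a_e-b_e)=\sum_{v\in P}\sigma_v=\sum_{v\in Q}\sigma_v .
\]
Adding the inequalities in the definition gives the following.

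\begin{obs}\label{obs:sum}
A satisfied vertex $v$ has $\sigma_v>0$ if $v\in P$, and $\sigma_v<0$ if $v\in Q$. Hence value $1$ implies $\sigma>0$, and value $0$ implies $\sigma<0$. In particular, exactly one of the three cases (value $1$, value $0$, broken) holds.
\end{obs}

\subsection{The Adversary}

Our lower bounds hold for algorithms that \emph{read} the exact value of one input per step. A pairwise comparison can be simulated by two reads.

The adversary assigns inputs in pairs. The $t$th pair that it assigns, counted over the whole instance, receives the values $t$ and $-t$ in some order. All values are therefore distinct. It \emph{pushes} an edge $e$ toward $P$ by setting $(a_e,b_e)=(t,-t)$, and toward $Q$ by setting $(a_e,b_e)=(-t,t)$. We only use the fact that later pairs have larger absolute values. So assignments elsewhere in the instance may be interleaved freely with those in a given gadget.

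\begin{obs}\label{obs:push}
Let $v$ be a vertex.
\begin{enumerate}[label=(\roman*),nosep]
\item If at most $D/2$ edges at $v$ are assigned, and all the others are subsequently pushed toward the side of $v$, then $v$ is satisfied.
\item If the last edge assigned at $v$ is pushed toward the other side, then $v$ is unsatisfied.
\end{enumerate}
\end{obs}

\begin{proof}
By symmetry assume $v\in P$. For (i), pair each old edge $e$ with a different new edge $e'$. Then $a_{e'}>b_e$ and $a_e>b_{e'}$. Every unpaired edge $e''$ is new, so $a_{e''}>b_{e''}$. Let $\pi$ swap the paired edges and fix the rest. For (ii), the $b$-value of the last edge exceeds every $a$-value at $v$.
\end{proof}

\begin{lemma}[Adversary Lemma]\label{lem:adv}
The adversary can answer any sequence of at most $N/32$ reads in a gadget so that, after each answer, the remaining edges can be pushed to give the gadget value $1$, to give it value $0$, or to break it.
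\end{lemma}

\begin{proof}
The adversary maintains a vertex set $W$, initially empty, with three properties:
\begin{enumerate}[label=(\alph*),nosep]
\item the assigned edges are exactly those with an endpoint in $W$;
\item every vertex of $W$ is satisfied;
\item every vertex outside $W$ has at most $D/4$ edges to $W$.
\end{enumerate}
A read on an assigned edge is answered directly. For a read on an unassigned edge, form $W'$ by adding one endpoint of that edge to $W$, and call this endpoint a \emph{seed}. Then, as long as some vertex outside $W'$ has more than $D/4$ edges to $W'$, add it to $W'$.

We claim that $|W'|\le 2q$, where $q=N/32$. Otherwise, consider the first $2q+1$ vertices added since the start. At most $q$ of them are seeds. Each of the others has more than $D/4$ edges to earlier vertices. So these vertices span more than $(q+1)D/4>(2q+1)D/16$ edges. Since $2q+1\le N/8$, this contradicts~\eqref{eq:sparse}.

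By~\eqref{eq:sparse}, every nonempty subset of $W'\setminus W$ contains a vertex with at most $D/8$ edges inside that subset. Repeatedly removing such a vertex, and then reversing the order of removal, lists $W'\setminus W$ so that each vertex has at most $D/8$ edges to earlier vertices in the list. Go through the list, and push all unassigned edges at the current vertex toward its side. When its turn comes, a vertex has at most $D/4+D/8<D/2$ assigned edges. It is therefore satisfied, by Observation~\ref{obs:push}(i). Now replace $W$ by $W'$. Properties (a)--(c) hold again, and the requested input has a value.

It remains to give the three completions. Pushing all remaining edges toward $P$ gives value $1$, by (b), (c) and Observation~\ref{obs:push}(i). Pushing them toward $Q$ gives value $0$. Finally, at least $DN-D|W|>D$ edges are unassigned. So there are unassigned edges $e,e'$ with different endpoints in $P$. Push all other remaining edges arbitrarily, then push $e$ toward $Q$, and then push $e'$ toward $P$. By Observation~\ref{obs:push}(ii), the endpoint of $e$ in $P$ and the endpoint of $e'$ in $Q$ are both unsatisfied.
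\end{proof}

\subsection{Application: An Exponential Gap for Search}

\Search*

\begin{proof}
Take one gadget, with $N$ the largest power of two such that $2DN\le n$, and ignore the other inputs. The task is to output an unsatisfied vertex. One exists by Observation~\ref{obs:sum}, and any vertex can be checked with $O(1)$ comparisons.

To find one, first test the sign of $\sigma$. If $\sigma\le0$, maintain a set $S\subseteq P$ with $\sum_{v\in S}\sigma_v\le0$, starting from $S=P$. One subset-sum comparison identifies a half of $S$ with the same property. After $\log_2N$ steps we have a vertex $v\in P$ with $\sigma_v\le0$, and it is unsatisfied. If $\sigma>0$, we find a vertex $v\in Q$ with $\sigma_v\ge0$ in the same way.

Suppose an algorithm outputs a vertex after at most $N/32$ reads, answered as in Lemma~\ref{lem:adv}. The adversary can then satisfy the entire side containing that vertex, so the output is wrong. Hence more than $N/64$ pairwise comparisons are needed.
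\end{proof}

\section{A Quadratic Separation for Decision Problems}\label{sec:sep}

We now assemble gadgets into a function that is defined on every input.

\Separation*

The input has about $\sqrt n/\log n$ columns of gadgets. The answer is $1$ if some column stores the address of a proof that every other column contains a broken gadget. Linear tests obtain all candidate addresses cheaply, and then need to verify only one column. With pairwise comparisons, obtaining a column's address already costs a constant fraction of verifying the column.

\subsection{The Function}

Let $N$ be a large power of two, and let $r$ be the least positive integer with $2^r\ge rN^2$. Then $r=\Theta(\log N)$ and $2^r=\Theta(N^2\log N)$. Put $k=8r$. We need an addressing map that stays surjective when some of its arguments are fixed. The following is the usual construction from linear codes~\cite{CGH85}.

\begin{lemma}\label{lem:code}
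There is a matrix $B\in\FF_2^{r\times k}$ such that $z\mapsto Bz$ is onto $\FF_2^r$ even after any set of at most $2r$ coordinates of $z$ is fixed arbitrarily.
\end{lemma}

\begin{proof}
Choose $B$ uniformly at random. For nonzero $w\in\FF_2^r$ the vector $w^{\top}B$ is uniform. By Hoeffding's inequality, it has weight at most $k/4=2r$ with probability at most $e^{-k/8}=e^{-r}$. Since $2^re^{-r}<1$, there is a $B$ for which all these vectors have weight greater than $2r$. Deleting at most $2r$ columns of this matrix leaves its rows linearly independent.
\end{proof}

The input of $F$ has two parts.
\begin{enumerate}
\item \textbf{Columns.} There are $N$ columns, indexed by $0,\dots,N-1$ modulo $N$. Each consists of $k$ gadgets on the graph $G$, indexed modulo $k$.
\item \textbf{Cells.} There are $2^r$ cells, indexed by $\FF_2^r$. Each holds a tuple $(i,u,v,c')$, consisting of a gadget index $i$, vertices $u\in P$ and $v\in Q$, and a \emph{successor} cell $c'$. The tuple is written with $\lceil\log_2k\rceil+2\log_2N+r$ bits. Each bit is represented by its own pair of inputs, and equals $1$ exactly when the first input is larger than the second.
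\end{enumerate}
The total number of inputs is $n_N=\Theta(N^2\log^2N)$.

A cell holding $(i,u,v,c')$ \emph{refutes} a column if $u$ and $v$ are both unsatisfied in gadget $i$ of that column. A column is \emph{intact} if none of its gadgets is broken. A refuted column is not intact.

If column $j$ is intact, the values of its gadgets form a vector $z_j\in\FF_2^k$. The \emph{chain} of the column is the sequence of cells $c_1,c_2,\dots$ in which $c_1=Bz_j$ and $c_{t+1}$ is the successor of $c_t$.

\begin{defn}
Column $j$ \emph{wins} if it is intact and, for each $t=1,\dots,N-1$, the cell $c_t$ of its chain refutes column $j+t$. We set $F=1$ if some column wins, and $F=0$ otherwise.
\end{defn}

This function is defined on all real inputs and is order-invariant.

\subsection{An Algorithm Using Subset-Sum Comparisons}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Column Elimination}\label{alg:elim}
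For each column $j$, let $\hat z_j\in\FF_2^k$ list the bits $[\sigma>0]$ of its gadgets\;
$j\gets0$ and $c\gets B\hat z_0$\;
\For{$h=1,\dots,N-1$}{
  \eIf{cell $c$ refutes column $h$}{
    $c\gets$ the successor of $c$\;
  }{
    $j\gets h$ and $c\gets B\hat z_h$\;
  }
}
\Return whether column $j$ wins, checked directly from the definition\;
\end{algorithm}

\begin{lemma}\label{lem:upper}
Algorithm~\ref{alg:elim} computes $F$ with $O(N\log N)$ subset-sum comparisons.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:sum}, we have $\hat z_j=z_j$ for every intact column $j$. We maintain two invariants at the start of iteration $h$. First, no column in $\{0,\dots,h-1\}\setminus\{j\}$ wins. Second, if column $j$ is intact, then $c$ is the cell $c_{h-j}$ of its chain. Both hold for $h=1$.

If $c$ refutes column $h$, then that column is not intact and does not win. Otherwise column $j$ does not win, by the second invariant. In both cases the update restores the invariants. So after the loop only column $j$ can win, and the output is correct.

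The first line uses $Nk$ subset-sum comparisons. All other tests are pairwise comparisons. Decoding a cell and checking its two vertices takes $O(\log N)$ of them. The final step checks $2kN$ vertices and follows $N-1$ cells. The total is $O(N\log N)$.
\end{proof}

\subsection{The Lower Bound for Pairwise Comparisons}

\begin{lemma}\label{lem:lower}
Every algorithm that computes $F$ on all distinct inputs makes more than $rN^2/16$ reads in the worst case.
\end{lemma}

\begin{proof}
Suppose an algorithm always stops within $rN^2/16$ reads. The adversary assigns pairs of values as in Section~\ref{sec:gadget}. When an input of a cell is first read, it assigns the whole cell arbitrarily. In each gadget it follows Lemma~\ref{lem:adv}. Immediately after answering the $(N/32)$th read in a gadget, it \emph{commits} that gadget by completing it. The completion has value $1$, unless this is the last uncommitted gadget of its column, in which case it is broken. Thus every column always contains an uncommitted gadget or a broken one.

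When the algorithm stops, some column $j$ has received at most $rN/16$ reads. It therefore has at most $2r$ committed gadgets. Since $2r<k$, they all have value $1$, and the column also has uncommitted gadgets.

We first complete everything outside column $j$. Break all uncommitted gadgets in the other columns, so that each of these columns has a broken gadget. At least $2^r-rN^2/16\ge N-1$ cells are unassigned. Choose distinct unassigned cells $c_1,\dots,c_{N-1}$. In $c_t$, write the index of a broken gadget of column $j+t$ and an unsatisfied vertex on each side of that gadget. For $t<N-1$, make $c_{t+1}$ the successor of $c_t$. Assign all remaining cell bits arbitrarily.

There are now two ways to complete column $j$. If we break its uncommitted gadgets, then no column is intact and $F=0$. On the other hand, Lemma~\ref{lem:code} provides values for its uncommitted gadgets such that $Bz_j=c_1$, and Lemma~\ref{lem:adv} realizes these values. Then column $j$ wins and $F=1$. Both completed inputs have distinct coordinates and agree with every answer given. The algorithm is wrong on one of them.
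\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Choose the largest power of two $N$ with $n_N\le n$, and let $F$ ignore the extra inputs. Then $n=\Theta(N^2\log^2N)$. Lemma~\ref{lem:upper} gives an algorithm with $O(N\log N)=O(\sqrt n)$ subset-sum comparisons. Lemma~\ref{lem:lower} shows that a comparison tree needs depth greater than $rN^2/32=\Omega(n/\log n)$.
\end{proof}

\bigskip
\noindent{\bf\LARGE Appendix}
\appendix

\section{Omitted Proofs from Section~\ref{sec:sim}}

\subsection{The Degree Lemma with Ties}\label{app:ties}

For a polyhedral cone $C$ in a Euclidean space, let $C^\circ=\{w:\langle w,z\rangle\le0\text{ for all }z\in C\}$ be its polar. We use two standard facts. If $C$ is defined by $s$ homogeneous inequalities, then $C^\circ$ is generated by $s$ vectors. Also, polarity preserves linear relations among indicators: if $\sum_i\gamma_i\one_{C_i}=0$ for closed polyhedral cones $C_i$, then $\sum_i\gamma_i\one_{C_i^\circ}=0$~\cite[Section~IV.1]{Bar02}.

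\Degree*

\begin{proof}[Proof for the domain $\RR^n$]
Let $\mathcal V$ be the linear span of the indicators of closed polyhedra defined by at most $L$ inequalities $\ell\ge0$. Each of $[\ell>0]$, $[\ell=0]$ and $[\ell<0]$ is a linear combination of $1$, $[\ell\ge0]$ and $[-\ell\ge0]$. So $\mathcal V$ contains $F$, as well as every comparison polynomial of degree at most $L$.

Let $\rho(x)$ be $n$ minus the number of distinct coordinates of $x$. For $s=0,1,\dots,n$ we construct a comparison polynomial $p_s$ of degree at most $L$ that agrees with $F$ wherever $\rho(x)<s$. We start with $p_0=0$, and $p_n$ proves the lemma.

Suppose $p_s$ is given, with $s<n$, and put $g=F-p_s$. This function is order-invariant, and $g=\sum_i\gamma_i\one_{A_i}$ for polyhedra $A_i$ with at most $L$ inequalities each. Fix a partition of $[n]$ into $n-s$ blocks. Let $X$ be the subspace on which the coordinates within each block are equal. Let $X'\subseteq X$ be the part on which different blocks have different values. Choosing one coordinate from each block identifies $X$ with $\RR^{n-s}$. We claim that the restriction of $g$ to $X'$ has linear degree at most $L-s$.

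Split the inequalities of $A_i$ into two groups. Those whose affine function vanishes on all of $X$ are homogeneous, and they define a cone $C_i$ in the $s$-dimensional space $X^\perp$. The others define a polyhedron $A_i'$. Take $y\in X'$ at which no affine function of the second group vanishes, for any $i$. This excludes finitely many hyperplanes of $X$. For all small $z\in X^\perp$ we have
\[
\one_{A_i}(y+z)=\one_{A'_i}(y)\,\one_{C_i}(z).
\]
If $z$ is small and nonzero, then in $y+z$ some block splits and no two blocks merge. So $\rho(y+z)<s$ and $g(y+z)=0$. Since cones are invariant under positive scaling, it follows that
\[
\sum_i\gamma_i\one_{A'_i}(y)\,\one_{C_i}=g(y)\,\one_{\{0\}}\qquad\text{on all of }X^\perp .
\]
Fix $w\in X^\perp$ outside every $C_i^\circ$ of dimension less than $s$. This choice does not depend on $y$. Taking polars within $X^\perp$ and evaluating at $w$ gives
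\[
g(y)=\sum_{i:\ w\in C_i^\circ}\gamma_i\one_{A_i'}(y).
\]
For every $i$ in this sum, $C_i^\circ$ has dimension $s$. So $C_i$ uses at least $s$ inequalities, and $A_i'$ uses at most $L-s$. Writing the indicator of each of these as $(1+\sgn\ell(y))/2$ proves the claim.

By Lemma~\ref{lem:generic}, $g$ agrees on $X'$ with a comparison polynomial $q_X$ of degree at most $L-s$ in the chosen coordinates. The indicator $\one_X$ is a product of $s$ factors of the form $[x_i=x_j]=1-[x_i>x_j]-[x_j>x_i]$. Set
\[
p_{s+1}=p_s+\sum_X\one_X\,q_X,
\]
where the sum is over all partitions into $n-s$ blocks. This polynomial has degree at most $L$. A point with $\rho(x)<s$ lies in none of the subspaces $X$. A point with $\rho(x)=s$ lies in exactly one of them, and it lies in the corresponding set $X'$. So $p_{s+1}$ agrees with $F$ wherever $\rho(x)\le s$.
\end{proof}

\subsection{Beyond Linear Tests}

\begin{theorem}\label{thm:poly}
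Let $F$ be a comparison problem on distinct inputs. Suppose $F$ is computed by a tree of depth $L\ge1$ that tests the signs of polynomials of degree at most $\delta\ge1$. Then $\Cmp(F)\le 2(\delta L)^2\lceil\log_2(2(\delta L)^2)\rceil$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:sim} uses the tree only through Lemmas~\ref{lem:degree} and~\ref{lem:control}. We prove both conclusions with $\delta L$ in place of $L$.

\emph{Degree.} Give a product $\prod\sgn p$ of signs of nonzero polynomials the weight $\sum\deg p$. Outside the zero set of a nonzero polynomial, $F$ is a linear combination of products of weight at most $\delta L$. We repeat the proof of Lemma~\ref{lem:generic}, with such zero sets in place of unions of hyperplanes and with weight in place of the number of factors. For $y$ outside the zero set of a nonzero polynomial, the line $\{y\}\times\RR$ meets the exceptional set in finitely many points, and the limits are as follows.

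As $t\to-\infty$, the sign of $p(y,t)$ tends to a fixed sign times the sign of its leading coefficient in $t$. That coefficient has degree at most $\deg p$, so the weight does not increase. For the jump at $y_j$, write $p=(t-y_j)^\nu q$ with $q(y,y_j)$ not identically zero. The one-sided limits are $(\pm1)^\nu\sgn q(y,y_j)$, and $q(y,y_j)$ has degree at most $\deg p-\nu$. A product can jump only if some factor has $\nu\ge1$, and then its weight drops. Equation~\eqref{eq:jump} and induction now give a comparison polynomial of degree at most $\delta L$.

\emph{Control.} Substitute $a$ into the tests, and walk down the tree with a list $h_1,h_2,\dots$ as before. At a test that is identically zero, follow the zero branch. At any other test, take the leading coefficient with respect to $h_1$, then with respect to $h_2$, and so on through the list. While the result is not constant, append a variable that occurs in it, and take the leading coefficient with respect to that variable. Each appended variable lowers the total degree, so at most $\delta$ are appended. Follow the sign of the final nonzero constant.

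Let $h_1,\dots,h_m$ be the list at the leaf, so that $m\le\delta L$. View each nonzero test on the path as a polynomial in these variables. The coefficient of its lexicographically largest monomial is the constant whose sign we followed. Choose $b_{h_i}\in\Sigma_{h_i}$ within distance $1$ of $\Lambda^{(\delta+1)^{m-i}}$. All exponents are at most $\delta$, so this monomial dominates the others as $\Lambda\to\infty$. The other coefficients are bounded on any finite set $Y$. Hence, for large $\Lambda$, all points $(b,y)$ with $y\in Y$ reach the same leaf.
\end{proof}

{\small
\begin{thebibliography}{MSM85}

\bibitem[ABK16]{ABK16}
S.~Aaronson, S.~Ben-David, and R.~Kothari.
Separations in query complexity using cheat sheets.
In \emph{STOC}, 2016.

\bibitem[AR01]{AR01}
M.~Alekhnovich and A.~A. Razborov.
Lower bounds for polynomial calculus: non-binomial case.
In \emph{FOCS}, 2001.

\bibitem[Bar02]{Bar02}
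A.~Barvinok.
\emph{A Course in Convexity}.
American Mathematical Society, 2002.

\bibitem[BFI+18]{BFI18}
P.~Beame, N.~Fleming, R.~Impagliazzo, A.~Kolokolova, D.~Pankratov, T.~Pitassi, and R.~Robere.
Stabbing planes.
In \emph{ITCS}, 2018.

\bibitem[BdW02]{BdW02}
H.~Buhrman and R.~de~Wolf.
Complexity measures and decision tree complexity: a survey.
\emph{Theoretical Computer Science}, 288, 2002.

\bibitem[CGH+85]{CGH85}
B.~Chor, O.~Goldreich, J.~H{\aa}stad, J.~Friedman, S.~Rudich, and R.~Smolensky.
The bit extraction problem or $t$-resilient functions.
In \emph{FOCS}, 1985.

\bibitem[Eri99]{Eri99}
J.~Erickson.
Lower bounds for linear satisfiability problems.
\emph{Chicago Journal of Theoretical Computer Science}, 1999.

\bibitem[FG79]{FG79}
F.~Fussenegger and H.~N. Gabow.
A counting approach to lower bounds for selection problems.
\emph{Journal of the ACM}, 26, 1979.

\bibitem[Fle99]{Fle99}
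R.~Fleischer.
Decision trees: old and new results.
\emph{Information and Computation}, 152, 1999.

\bibitem[GPW15]{GPW15}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
In \emph{FOCS}, 2015.

\bibitem[KLM19]{KLM19}
D.~M. Kane, S.~Lovett, and S.~Moran.
Near-optimal linear decision trees for $k$-SUM and related problems.
\emph{Journal of the ACM}, 66, 2019.

\bibitem[Mid04]{Mid04}
G.~Midrijanis.
Exact quantum query complexity for total Boolean functions.
arXiv:quant-ph/0403168, 2004.

\bibitem[MSM85]{MSM85}
S.~Moran, M.~Snir, and U.~Manber.
Applications of Ramsey's theorem to decision tree complexity.
\emph{Journal of the ACM}, 32, 1985.

\bibitem[MSS18]{MSS18}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families IV: bipartite Ramanujan graphs of all sizes.
\emph{SIAM Journal on Computing}, 47, 2018.

\bibitem[Rab72]{Rab72}
M.~O. Rabin.
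Proving simultaneous positivity of linear forms.
\emph{Journal of Computer and System Sciences}, 6, 1972.

\bibitem[Sni82]{Sni82}
M.~Snir.
Comparisons between linear functions can help.
\emph{Theoretical Computer Science}, 19, 1982.

\bibitem[VG87]{VG87}
A.~N. Varchenko and I.~M. Gelfand.
Heaviside functions of a configuration of hyperplanes.
\emph{Functional Analysis and Its Applications}, 21, 1987.

\bibitem[Yao75]{Yao75}
A.~C. Yao.
On the complexity of comparison problems using linear functions.
In \emph{FOCS}, 1975.

\bibitem[Yao89]{Yao89}
A.~C. Yao.
On selecting the $k$ largest with median tests.
\emph{Algorithmica}, 4, 1989.

\end{thebibliography}
}

\end{document}
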